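# Team Correlated Equilibria in Zero-Sum Extensive-Form Games via Best-Response Potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

Equilibrium finding in extensive-form team games is NP-hard. Zhang and Sandholm (2022) showed that it nevertheless reduces to a linear program whose size is governed by the number of ways each team can play within a public state. Their proof rests on a tree decomposition and the junction tree theorem. Later proofs construct an auxiliary decision problem and show that it is equivalent to the team's. In this paper, we give a short direct proof of the full theorem. Its one substantive step is that best responses below different public states can be played simultaneously. Summing the resulting inequalities shows at once that the program describes each team's strategies exactly and that it computes best-response values. The correctness argument needs no tree decomposition, no auxiliary game, no gluing of distributions, and no induction over the tree.

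## 1 Introduction

Two-player zero-sum games with perfect recall can be solved by a linear program of linear size (Koller, Megiddo, and von Stengel 1994). Games between two *teams* are harder. Teammates may share randomness before play, but they observe different things during it, so a team behaves like a single player with imperfect recall.

Solving such games is NP-hard (Chu and Halpern 2001), although special cases such as A-loss recall are tractable (Kaneko and Kline 1995). Early general algorithms used column generation (Celli and Gatti 2018). Zhang and Sandholm (2022) gave an explicit linear program with one variable for each way a team can play in each of its public states. The difficulty in their theorem is to show that every fractional solution of these local constraints corresponds to an actual correlated strategy. We know of two routes to this fact.

1. Zhang and Sandholm describe pure strategies by polynomial equations and build a tree decomposition of the dependency graph. They then glue local distributions using the junction tree theorem (Wainwright and Jordan 2008). Kolman and Koutecký (2015) give an inductive proof of such a gluing statement.
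2. Zhang, Farina, and Sandholm (2023) give the simplest route known to us. They construct the *team belief DAG*, prove it strategically equivalent to the team's decision problem, describe strategies on a DAG by flow constraints, and compare its size with that of the tree decomposition. Carminati et al. (2022, 2026) develop related equivalences with perfect-recall games. These constructions also support regret minimization, which we do not address.

In this paper, we avoid converting fractional solutions into strategies at all. We show only that a fractional solution cannot beat the best pure strategy on any linear objective. This takes one inequality per variable, and each inequality is proved by exhibiting a single pure strategy. The same inequalities serve as the best-response constraints of the final program, so no separate dualization step is needed.

Several ingredients are borrowed. Our flow constraints are essentially those in the appendix of Zhang and Sandholm (2022). The term *belief* follows Zhang, Farina, and Sandholm (2023), and reasoning from a team's common information appears in Nayyar, Mahajan, and Teneketzis (2013). Certifying a flow formulation by the optimal values of subproblems is the method of Martin, Rardin, and Campbell (1990). Braun, Pokutta, and Roy (2015) similarly combine optimal partial solutions along a tree decomposition. Our contribution is to observe that this kind of certificate can be read directly off the game, where it replaces all of the intermediate constructions above. We use no theorem from these papers.

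## 2 Preliminaries

We use two textbook facts.

- *Separation.* If $K\subseteq\mathbb R^d$ is a nonempty polytope and $\langle c,x\rangle\le\max_{x'\in K}\langle c,x'\rangle$ for every $c\in\mathbb R^d$, then $x\in K$.
- *Minimax* (von Neumann 1928). A bilinear function on a product of two nonempty polytopes has a saddle point.

The *size* of a linear program is the number of nonzero entries in its constraint matrix. We write $\mathbf 1_S$ for the indicator vector of $S$, and $c(S)=\sum_{h\in S}c_h$.

### 2.1 Extensive-Form Games

**Definition 2.1.** A *team game* is played on a finite tree $H$ with $N\ge2$ nodes, root $r$, and leaf set $Z$. Edges are labeled by actions. Each internal node belongs to team $\oplus$, team $\ominus$, or nature. Each team's nodes are partitioned into *infosets*, and the nodes of an infoset have the same actions. Each leaf $z$ has a utility $u_z$ for $\oplus$, and $p_z$ denotes the product of nature's probabilities on the path to $z$.

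Like Zhang and Sandholm, we assume that the game is *timeable*: all nodes of an infoset have the same depth.

A *pure strategy* $\sigma$ of $\oplus$ chooses an action at each $\oplus$-infoset. At a $\oplus$-node it *allows* only edges labeled by the chosen action, and at other nodes it allows every edge. Let $R_\sigma$ be the set of nodes reachable from $r$ along allowed edges. The *plan* of $\sigma$ is $x^\sigma=\mathbf 1_{R_\sigma}$, and the plans of correlated strategies form the polytope $\mathcal X=\operatorname{conv}\{x^\sigma\}$. Define $\mathcal Y$ likewise for $\ominus$.

The payoff to $\oplus$ is $\sum_{z\in Z}u_zp_zx_zy_z=\langle x,Ay\rangle$, where $A$ has at most $N$ nonzero entries. For $(x,y)\in\mathcal X\times\mathcal Y$, put

$$\operatorname{gap}(x,y)=\max_{x'\in\mathcal X}\langle x',Ay\rangle-\min_{y'\in\mathcal Y}\langle x,Ay'\rangle\ \ge\ 0.$$

A *team correlated equilibrium* is a pair with gap zero. One exists by minimax.

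### 2.2 Public States and Locally Feasible Sets

We now recall the parameters in the theorem. An infoset is *below* a node if it contains that node or one of its descendants. It is below a set of nodes if it is below some member. Write $h\sim h'$ if $h$ and $h'$ have the same depth and some $\oplus$-infoset is below both. The *public states* of $\oplus$ are the classes of the equivalence relation generated by $\sim$. In particular, each leaf forms a class by itself.

Let $\operatorname{ch}(S)$ be the set of children of nodes in $S$. The *bag* of a non-leaf public state $P$ is $U=P\cup\operatorname{ch}(P)$. Let $\mathcal J_\oplus$ consist of these bags together with $\{r\}$. The *locally feasible set* $X_U$ is the set of restrictions to $U$ of the pure plans $x^\sigma$. Define $\mathcal J_\ominus$ and $Y_U$ likewise, and let $W+1$ be the largest size of a bag of either team.

## 3 Potentials for Team Games

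We work with team $\oplus$. Everything applies to $\ominus$ by symmetry.

The *parts* of a set of nodes are its nonempty intersections with public states. The *beliefs* of a pure strategy $\sigma$ are the parts of $R_\sigma$. The *moves* of $\sigma$ are the pairs

$$(S,T),\qquad\text{where $S$ is a belief of $\sigma$ and } T=R_\sigma\cap\operatorname{ch}(S).$$

When no strategy is named, a belief or move means one belonging to some pure strategy. Every strategy has the belief $B_0=\{r\}$.

**Lemma 3.1.** *As $(S,T)$ ranges over the moves of $\sigma$, the parts of the sets $T$ are exactly the beliefs of $\sigma$ other than $B_0$, each occurring once.*

*Proof.* The sets $T$ are disjoint and their union is $R_\sigma\setminus\{r\}$. It therefore suffices to show that each belief $B\ne B_0$ of $\sigma$ lies within one of them. If two non-root nodes are related by $\sim$, then so are their parents, through the same infoset. So the parents of the nodes of $B$ lie in one public state. They also lie in $R_\sigma$, and hence in one belief $S$ of $\sigma$. Thus $B\subseteq R_\sigma\cap\operatorname{ch}(S)$. ∎

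**Definition 3.2.** A *flow* assigns a number $\lambda_{S,T}\ge0$ to each move so that, for every belief $B$,

$$\sum_{(S,T):\,S=B}\lambda_{S,T}\;-\sum_{(S,T):\,B\in\operatorname{parts}(T)}\lambda_{S,T}\;=\;\begin{cases}1&\text{if }B=B_0,\\0&\text{otherwise.}\end{cases}\tag{1}$$

Its *output* is $x=\sum_{(S,T)}\lambda_{S,T}\mathbf 1_S$. A *potential* for $c\in\mathbb R^H$ assigns a real number $v_B$ to each belief so that, for every move $(S,T)$,

$$v_S-\sum_{B\in\operatorname{parts}(T)}v_B\;\ge\;c(S).\tag{2}$$

Multiply (2) by $\lambda_{S,T}$ and sum over all moves. The coefficient of $v_B$ is then the left side of (1). Hence

$$v_{B_0}\ge\langle c,x\rangle\qquad\text{for every potential $v$ for $c$ and every output $x$.}\tag{3}$$

It remains to supply a flow and a potential to use in (3).

**Lemma 3.3.**

*(a) Every pure plan $x^\sigma$ is the output of a flow.*

*(b) Every $c\in\mathbb R^H$ has a potential with $v_{B_0}=\max_{x\in\mathcal X}\langle c,x\rangle$.*

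*Proof.* (a) Give weight $1$ to the moves of $\sigma$ and weight $0$ to all others. Lemma 3.1 gives (1). The output is $x^\sigma$ because the beliefs of $\sigma$ partition $R_\sigma$.

(b) For a belief $B$ and any pure strategy $\tau$, let $c_\tau(B)$ be the total $c$-weight of the nodes reachable from $B$ along edges allowed by $\tau$, including $B$ itself. This number depends only on the choices of $\tau$ at infosets below $B$. Define

$$v_B=\max_\tau c_\tau(B).$$

Since $c_\tau(B_0)=\langle c,x^\tau\rangle$, the value at $B_0$ is as claimed.

Let $(S,T)$ be a move of $\sigma$, and let $B_1,\dots,B_k$ be the parts of $T$. These lie in different public states of the same depth, so no infoset is below two of them. By timeability, no infoset below one of them meets $S$. We can therefore choose one pure strategy $\tau$ that agrees with $\sigma$ on the infosets meeting $S$ and, for each $i$, agrees with a strategy attaining $v_{B_i}$ on the infosets below $B_i$. The edges that $\tau$ allows out of $S$ lead exactly to $T$, so

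$$v_S\ \ge\ c_\tau(S)\ =\ c(S)+\sum_{i=1}^k c_\tau(B_i)\ =\ c(S)+\sum_{i=1}^k v_{B_i}.$$

This is (2). ∎

**Proposition 3.4.** *The set of outputs of flows is $\mathcal X$. For every $c$, the minimum of $v_{B_0}$ over potentials for $c$ is $\max_{x\in\mathcal X}\langle c,x\rangle$.*

*Proof.* The set of outputs is convex, so it contains $\mathcal X$ by Lemma 3.3(a). Conversely, by (3) and Lemma 3.3(b), every output $x$ satisfies $\langle c,x\rangle\le\max_{x'\in\mathcal X}\langle c,x'\rangle$ for all $c$. By separation, $x\in\mathcal X$. For the second claim, (3) gives the lower bound and Lemma 3.3(b) attains it. ∎

**Theorem 3.5** (Main Theorem; Zhang and Sandholm 2022). *The team correlated equilibria of a timeable team game are exactly the $(x,y)$-components of the optimal solutions of a linear program of size*

$$O\Big(N+W\sum_{U\in\mathcal J_\oplus}|X_U|+W\sum_{U\in\mathcal J_\ominus}|Y_U|\Big).$$

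*Proof.* Take the following program, in the variables $x,\lambda,c,v$ and $y,\lambda',c',v'$:

$$\begin{aligned}
\text{minimize}\quad&v_{B_0}+v'_{B_0}\\
\text{subject to}\quad&\lambda\text{ is a $\oplus$-flow with output }x,&&v\text{ is a $\oplus$-potential for }c,&&c=Ay,\\
&\lambda'\text{ is a $\ominus$-flow with output }y,&&v'\text{ is a $\ominus$-potential for }c',&&c'=-A^\top x.
\end{aligned}$$

By Proposition 3.4, a pair $(x,y)$ extends to a feasible solution exactly when it lies in $\mathcal X\times\mathcal Y$, and the least objective value of such an extension is $\operatorname{gap}(x,y)$. The minimum gap is zero, so the optimal pairs are the equilibria.

Each move contributes at most $2(1+|S|+|T|)$ nonzero entries, and there are $O(N)$ other entries. A leaf $z$ has only the move $(\{z\},\emptyset)$, so the leaves contribute $O(N)$ in total. For any other move of a $\oplus$-strategy $\sigma$, let $U$ be the bag of the public state containing $S$. Then $S\cup T=R_\sigma\cap U$. So this public state has at most $|X_U|$ moves, each with $|S|+|T|\le W+1$. Summing over the bags of both teams gives the bound. ∎

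We close the section with three remarks.

**Writing down the program.** The moves can be listed without enumerating strategies. If $S$ is a belief of $\sigma$, then by timeability it remains one after $\sigma$ is changed arbitrarily on the infosets meeting $S$. The moves from $S$ therefore correspond exactly to the assignments of actions to those infosets. Start from $B_0$, list its moves, and continue from each new part of each set $T$. By Lemma 3.1, this lists exactly the beliefs and moves. Given the public states, it takes $O(W)$ operations per move if beliefs are stored as bit vectors in one trie per public state.

**Preprocessing.** Before defining bags, Zhang and Sandholm simplify each team's tree by merging nodes and inflating infosets. Our proof does not need these steps, but it permits them. Proposition 3.4 holds for any timeable tree, even if several edges from a node share a label, and the two teams' trees interact only through $A$. So Theorem 3.5 also holds with $W$, $X_U$, and $Y_U$ measured after preprocessing.

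**The team belief DAG.** Redefine the parts of a set to be the connected components of $\sim$ restricted to that set. The parents of a component of $R_\sigma$ still lie in one component, and no infoset is below two components of $T$. These are the only properties of public states used in Lemmas 3.1 and 3.3. Equation (1) now describes flows on the team belief DAG, so the same argument proves the exactness of that formulation as well.

## 4 Bounding the Size of the Program

For completeness, we recover the two explicit bounds of Zhang and Sandholm (2022). The counting arguments are essentially theirs.

### 4.1 Small Reachable Width

Let $w$ be the largest size of a belief of either team. This is their *reachable width*, which measures uncommon external information.

**Corollary 4.1.** *The program of Theorem 3.5 has size $O(NW^{w+1})$.*

*Proof.* Consider a move $(S,T)$ in a non-leaf public state $P$. Choose one child in $T$ for each node of $S$, and list these children as a $w$-tuple, repeating entries if necessary. The tuple determines $S$ and the team's actions there, so it determines the move. As $|\operatorname{ch}(P)|\le W$, there are at most $W^w$ moves in $P$. Each contributes $O(W)$ entries, and each team has at most $N$ public states. ∎

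### 4.2 Games with Public Actions

Suppose each team has $n$ players, and nature begins by dealing each player one of $t$ private types. All later actions are public. The public history determines who acts and which actions are available, and an infoset is specified by that history and the acting player's type. Following Zhang and Sandholm, we split each later decision into binary ones, which increases $N$ by at most a constant factor.

**Corollary 4.2.** *For such games, the program has size $O(3^t2^{t(n-1)}NW)\le2^{O(nt)}N$.*

*Proof.* After the deal, nodes related by $\sim$ have the same public history. A public state therefore has at most $t^{2n}$ nodes, and $W\le3t^{2n}$. To determine a pure plan on a bag, it suffices to record, for each teammate and type, whether that player's choices are consistent with the public history. For the acting teammate, if there is one, we also record the next action of each consistent type. Hence $|X_U|,|Y_U|\le3^t2^{t(n-1)}$, and Theorem 3.5 applies. ∎

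## 5 Conclusions

We proved the theorem of Zhang and Sandholm by combining pure best responses on disjoint sets of infosets and adding up the resulting inequalities. The argument compares with earlier ones as follows.

1. *Advantage:* It takes place entirely in the original game. There is no decomposition to verify and no equivalence of games to prove.
2. *Advantage:* It never constructs a distribution or decomposes a flow. It does not even need a recursion for the best-response values, only the inequality (2).
3. *Advantage:* The single inequality (3) justifies both the strategy constraints and the best-response constraints.
4. *Disadvantage:* Separation certifies that the computed plans belong to correlated strategies without exhibiting the distributions. The theorem asks only for the plans, but the earlier proofs also explain how to sample from them.

## References

Braun, G.; Pokutta, S.; and Roy, A. 2015. Strong reductions for extended formulations. arXiv:1512.04932.

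Carminati, L.; Cacciamani, F.; Ciccone, M.; and Gatti, N. 2022. A marriage between adversarial team games and 2-player games: Enabling abstractions, no-regret learning, and subgame solving. In *ICML*. arXiv:2206.09161.

Carminati, L.; Zhang, B. H.; Cacciamani, F.; Li, J.; Farina, G.; Gatti, N.; and Sandholm, T. 2026. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841.

Celli, A.; and Gatti, N. 2018. Computational results for extensive-form adversarial team games. In *AAAI*.

Chu, F.; and Halpern, J. 2001. On the NP-completeness of finding an optimal strategy in games with common payoffs. *International Journal of Game Theory*.

Kaneko, M.; and Kline, J. J. 1995. Behavior strategies, mixed strategies and perfect recall. *International Journal of Game Theory*, 24(2): 127–145.

Koller, D.; Megiddo, N.; and von Stengel, B. 1994. Fast algorithms for finding randomized strategies in game trees. In *STOC*.

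Kolman, P.; and Koutecký, M. 2015. Extended formulation for CSP that is compact for instances of bounded treewidth. arXiv:1502.05361.

Martin, R. K.; Rardin, R. L.; and Campbell, B. A. 1990. Polyhedral characterization of discrete dynamic programming. *Operations Research*, 38(1): 127–138.

Nayyar, A.; Mahajan, A.; and Teneketzis, D. 2013. Decentralized stochastic control with partial history sharing: A common information approach. *IEEE Transactions on Automatic Control*, 58(7): 1644–1658.

von Neumann, J. 1928. Zur Theorie der Gesellschaftsspiele. *Mathematische Annalen*, 100: 295–320.

Wainwright, M. J.; and Jordan, M. I. 2008. *Graphical Models, Exponential Families, and Variational Inference*. Now Publishers.

Zhang, B. H.; Farina, G.; and Sandholm, T. 2023. Team belief DAG: Generalizing the sequence form to team games for fast computation of correlated team max-min equilibria via regret minimization. In *ICML*, 40996–41018. arXiv:2202.00789.

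Zhang, B. H.; and Sandholm, T. 2022. Team correlated equilibria in zero-sum extensive-form games via tree decompositions. In *AAAI*. arXiv:2109.05284.
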